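# Binomial edge ideals of almost maximal regularity, zero forcing, and subadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Rinaldo and Terai characterized licci binomial edge ideals by classifying the connected graphs $G$ on $n$ vertices for which $J_G$ is Cohen–Macaulay and $\operatorname{reg}S/J_G\ge n-2$. We classify all connected graphs with $\operatorname{reg}S/J_G\ge n-2$. It follows that $J_G$ is licci if and only if it is unmixed and $\operatorname{reg}S/J_G\ge\operatorname{ht}J_G-1$. The main tool is the bound $\operatorname{reg}S/J_G\le n-Z(G)$, where $Z(G)$ is the zero forcing number. This bound also answers a question of LaClair. Finally, we prove LaClair's conjecture that regularity is subadditive on binomial edge ideals.

## 1. Introduction

Let $G$ be a simple graph on a set $V$ of $n$ vertices, and let $K$ be any field. Put $S=K[x_v,y_v:v\in V]$ and
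$$J_G=(x_uy_v-x_vy_u: uv\in E(G)),\qquad r(G)=\operatorname{reg}S/J_G .$$
We call $J_G$ *licci* if its localization at the graded maximal ideal is in the linkage class of a complete intersection. A path has at least one vertex, and $\omega(G)$ denotes the clique number.

### Previous results

Ene, Rinaldo and Terai [ERT, Theorem 3.5] proved that the following are equivalent for connected $G$:

- $J_G$ is licci;
- $J_G$ is Cohen–Macaulay and $r(G)\ge n-2$;
- $G$ is a path, or a triangle with paths attached to some of its vertices.

For chordal graphs they replaced "Cohen–Macaulay" by "unmixed" [ERT, Theorem 4.2]. Some further graphs with $r(G)=n-2$, such as cycles and trees with three leaves, appear in [ZZ]. I know of no earlier classification of all such graphs. For recent work on quadratic licci ideals in general, see [MMM].

The best general upper bounds known to me are the following; see also [JK] and [EEH].

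- $r(G)\le n-1$ [MM], with equality exactly for paths [KS].
- $r(G)\le n-\omega(G)+1$ [ERT].
- $r(G)\le\eta(G)$, the largest number of edges no two of which lie in a common clique [RSK].
- $r(G)\le\operatorname{ht}J_G$, and $r(G)\le p+2q$ if $p$ cliques and $q$ stars cover $E(G)$ [L].

LaClair [L, Section 4] asked whether $r(G)\le \operatorname{pp}(G)$, the largest number of edges in a union of vertex-disjoint paths of $G$. He also conjectured that $r$ is subadditive, and proved this in special cases, including closed graphs and block graphs.

### New results

We need three families of graphs.

- An **almost path** is a connected graph $G$ such that $G-v$ is a path for some vertex $v$.
- A **tripod** is built from three disjoint paths, with one end chosen in each. Either the chosen ends are joined pairwise (a *triangular tripod*), or they are all joined to one new vertex (a *spider*).
- A **bubble** is built from four disjoint paths $R,P,Q,R'$, where $P$ and $Q$ have at least two vertices each. Join the last vertex of $R$ to the first vertices of $P$ and $Q$. Join the first vertex of $R'$ to the last vertices of $P$ and $Q$. Optionally join the first vertices of $P$ and $Q$, and optionally join their last vertices.

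The first theorem removes the Cohen–Macaulay hypothesis from the classification in [ERT].

**Theorem A.** *A connected graph $G$ with $n\ge2$ vertices satisfies $r(G)\ge n-2$ if and only if it is an almost path, a tripod or a bubble.*

**Theorem B.** *For any graph $G$ with at least one edge, the following are equivalent.*

1. *$J_G$ is licci.*
2. *$J_G$ is unmixed and $r(G)\ge\operatorname{ht}J_G-1$.*
3. *All components of $G$ are paths, except possibly one, which is a triangular tripod.*

The new implication is (2)⇒(3).

Colour a set $B\subseteq V$ blue and the other vertices white. A blue vertex with exactly one white neighbour may *force* that neighbour to become blue. The set $B$ is a *zero forcing set* if all vertices can be made blue in this way [AIM]. Let $Z(G,W)$ be the least size of a zero forcing set containing $W$, and put $Z(G)=Z(G,\emptyset)$.

**Theorem C.** *For every graph $G$:*

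1. $r(G)\le n-Z(G)\le\min\{\eta(G),\operatorname{pp}(G)\}$;
2. $r(G)\le n-Z(G,W)+1$ *for every clique $W$;*
3. $r(G)\le\operatorname{ht}J_G-\omega(G)+2$.

Part (1) answers LaClair's question. It implies the bound of [RSK], and also the height bound, since $\operatorname{pp}(G)\le \operatorname{ht}J_G$. The number $Z(G)$ is at least the treewidth of $G$ [B+], so in the bound of [ERT] one may replace $\omega(G)-1$ by the treewidth. Parts (2) and (3) also imply the bound of [ERT], because $Z(G,W)\ge|W|$ and $\operatorname{ht}J_G\le n-1$.

The gain can be large. For the hypercube with $n=2^k$ vertices, $k\geq 3$, none of the earlier bounds listed above is smaller than $n-2$. Here $Z(G)=n/2$ [AIM], so $r(G)\le n/2$.

**Theorem D** (LaClair's conjecture). *If $E(G)=E(G_1)\cup E(G_2)$, then $r(G)\le r(G_1)+r(G_2)$.*

This is the binomial analogue of the Kalai–Meshulam theorem [KM] for squarefree monomial ideals.

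## 2. Known tools

Regularity is unchanged by extending the field or adjoining variables, so in computing it we may assume that $K$ is infinite. Write $\rho(I)=\operatorname{reg}S/I$ and $y_U=\prod_{u\in U}y_u$. Write $|H|$ for the number of vertices of $H$, and $N(v)$ and $N[v]$ for open and closed neighbourhoods.

**(F1)** Let $I(G)$ be generated by the monomials $x_sx_t\,y_{P\setminus\{s,t\}}$, where $P$ is a path of $G$ with distinct ends $s,t$. Induced paths suffice. This ideal is the multigraded generic initial ideal of $J_G$ ([CDG1, Theorem 2.1], with corrected proof in [CDG2, Section 5]). It is squarefree, so $r(G)=\rho(I(G))$ by [CV].

**(F2)** Let $I$ be a squarefree monomial ideal and $z$ a variable. Let $I\setminus z$ be generated by the monomial generators of $I$ not divisible by $z$. Hochster's formula gives $\rho(I\setminus z)\le\rho(I)$. If $z\notin I$, the exact sequence for multiplication by $z$ gives
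$$\rho(I)\le\max\{\rho(I\setminus z),\ \rho(I:z)+1\}.$$

**(F3)** Let $G_v$ be obtained from $G$ by making $N(v)$ a clique, and put $G/v=G_v-v$. Ohtani's decomposition [O, Lemma 4.8] gives
$$r(G)\le\max\{r(G-v),\ r(G_v),\ r(G/v)+1\}.$$
This is trivial if $G_v=G$. Also, $r$ is additive over components and does not increase on passing to induced subgraphs [MM].

**(F4)** [HHHKR] For $U\subseteq V$, let $c(U)$ be the number of components of $G-U$. Let $P_U$ be generated by $x_u,y_u$ for $u\in U$, together with the binomial edge ideals of the complete graphs on these components. Then $P_U$ is a prime of height $n+|U|-c(U)$, and $J_G=\bigcap_UP_U$. The prime $P_U$ is minimal exactly when $U$ is a *cut set*, meaning that $c(U\setminus u)<c(U)$ for all $u\in U$. Thus $J_G$ is unmixed if and only if $c(U)=|U|+c(\emptyset)$ for every cut set $U$.

## 3. Rooted ideals and the proof of Theorem C

For a graph $H$ and $W\subseteq V(H)$, let $I(H,W)$ be generated by $I(H)$ and the monomials
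$$x_t\,y_{P\setminus\{t\}},\qquad P\text{ a path of }H\text{ from a vertex }t\text{ to a vertex of }W.$$
One-vertex paths are allowed here, so $x_w\in I(H,W)$ for $w\in W$. Define the *defect*
$$d(H,W)=|H|-\rho(I(H,W)).$$
By (F1), $d(G,\emptyset)=n-r(G)$.

**Lemma 1.**

(a) *If $H$ has an edge, then some non-isolated vertex $t$ satisfies $d(H-t,N(t))\le d(H,\emptyset)$.*

(b) *For every $v\in W$, at least one of the following holds:*

- **Deletion:** $d(H-v,W\setminus v)\le d(H,W)-1$.
- **Advance:** $N(v)\not\subseteq W$ *and* $d\big(H-v,(W\cup N(v))\setminus v\big)\le d(H,W)$.

*Proof.* (a) We first check that
$$I(H):x_t=I(H-t,N(t)).$$
Paths avoiding $t$ give the generators of $I(H-t)$. Paths ending at $t$ give, after division by $x_t$, the remaining generators of the right side. The monomial of a path with $t$ in its interior is divisible by one of the latter.

Let $t_1,\dots,t_m$ be the non-isolated vertices. Put $I_0=I(H)$ and $I_i=I_{i-1}\setminus x_{t_i}$, so that $I_m=0$. The ideal $I_{i-1}:x_{t_i}$ is obtained from $I_0:x_{t_i}$ by deleting the variables $x_{t_1},\dots,x_{t_{i-1}}$ as in (F2). Hence
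$$\rho(I_{i-1})\le\max\{\rho(I_i),\ \rho(I_0:x_{t_i})+1\}.$$
It follows that $\rho(I_0)\le\rho(I_0:x_{t_i})+1$ for some $i$, which proves (a).

(b) Put $I=I(H,W)$, and note that $y_v\notin I$. We claim that
$$I\setminus y_v=(x_v)+I(H-v,W\setminus v),$$
$$I:y_v=(x_v)+I\big(H-v,(W\cup N(v))\setminus v\big).$$
The first identity holds because $x_v\in I$, and the generators involving neither $x_v$ nor $y_v$ are those of paths avoiding $v$.

For the second, consider a generator involving $y_v$. It is divisible by $y_vx_ty_{P'\setminus\{t\}}$, where $P'$ is a path of $H-v$ from some $t$ to a neighbour of $v$. Conversely, every monomial of this form lies in $I$, since $v\in W$. This proves the claim.

The summand $(x_v)$ does not affect $\rho$. If $N(v)\not\subseteq W$, the assertion now follows from (F2). If $N(v)\subseteq W$, then $I\setminus y_v=I:y_v$. Both ideals then equal $I$, so Deletion holds. ∎

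**Proposition 2.** $d(H,W)\ge Z(H,W)$.

*Proof.* Adding $v$ to a zero forcing set of $H-v$ gives one of $H$. Therefore
$$Z(H,W)\le Z(H-v,W\setminus v)+1. \tag{3.1}$$

Next, let $v$ be any vertex with a neighbour $u\notin W$. Let $B$ be a zero forcing set of $H-v$ containing $(W\cup N(v))\setminus v$. Then $(B\setminus u)\cup\{v\}$ contains $W$. It is a zero forcing set of $H$, since $v$ can force $u$ first. Therefore
$$Z(H,W)\le Z\big(H-v,(W\cup N(v))\setminus v\big). \tag{3.2}$$

Now induct on $|H|$. If $W=\emptyset$ and $H$ has no edges, both sides of the proposition equal $|H|$. If $W=\emptyset$ and $H$ has an edge, use Lemma 1(a) and (3.2). If $W\ne\emptyset$, apply Lemma 1(b) to any $v\in W$, and use (3.1) for Deletion and (3.2) for Advance. ∎

**Proof of Theorem C.** (1) The first inequality is Proposition 2 with $W=\emptyset$.

Starting from a minimum zero forcing set, list the forces in order as $v_i\to u_i$, for $1\le i\le n-Z(G)$. Each vertex forces at most once and is forced at most once, and $u_i$ becomes blue later than $v_i$. So the edges $v_iu_i$ form vertex-disjoint paths. For $i<j$, the vertex $u_j$ is still white after step $i$, so $u_j\notin N[v_i]$. Thus no two of these edges lie in a common clique. This proves the second inequality.

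(2) Induct on $2n-|W|$, allowing $W=\emptyset$. If no vertex of $W$ has a neighbour outside $W$, then (1) gives
$$r(G)\le 1+r(G-W)\le 1+n-|W|-Z(G-W)=1+n-Z(G,W).$$

Otherwise choose $v\in W$ and $u\in N(v)\setminus W$. Induction and (3.1) give $r(G-v)\le n-Z(G,W)+1$.

The set $N[v]$ is a clique of $G_v$ strictly containing $W$. Edges between initially blue vertices do not affect forcing, and $u$ can be omitted from any zero forcing set containing $N[v]$. Hence
$$Z(G_v,N[v])=Z(G,N[v])\ge Z(G,W)+1.$$
By induction, $r(G/v)\le r(G_v)\le n-Z(G,W)$. Now apply (F3).

(3) Choose $U$ with $\operatorname{ht}J_G=n+|U|-c(U)$. Let $W$ be a maximum clique and $B\supseteq W$ a zero forcing set. If a component of $G-U$ is disjoint from $B$, its first blue vertex is forced by a vertex of $U$. So at most $|U|$ components are disjoint from $B$. At most one component meets $W$. Therefore
$$|B|\ge\omega(G)+c(U)-|U|-1,$$
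and (3) follows from (2). ∎

## 4. Proof of Theorem A

Suppose a single vertex $v_1$ is a zero forcing set. The forces then form one chain $v_1\to v_2\to\cdots$, and $v_i$ is not adjacent to $v_j$ for $j>i+1$. So the graph is a path with end $v_1$. Proposition 2 therefore gives the following.

**Lemma 3.** *We have $d(H,W)\ge|W|$. If $H$ is nonempty and $d(H,W)\le1$, then $H$ is a path, and any vertex of $W$ is an end of it.*

In particular, $r(H)\le|H|-2$ if $H$ is nonempty and not a path. We also use the bound $r(H)\le|H|-\omega(H)+1$, which follows from Theorem C(2).

**Lemma 4.** *Let $G$ be a graph with $r(G)\ge n-2$.*

(a) *If $\deg v\ge4$, then $G-v$ is a path.*

(b) *If $u,v$ are adjacent vertices of degree 3 and $v$ lies in no triangle, then $G-u$ or $G-v$ is a path.*

*Proof.* (a) The graph $G_v$ has a clique of size 5, and $G/v$ has one of size 4. So $r(G_v)\le n-4$ and $r(G/v)\le n-4$. By (F3), $r(G-v)\ge n-2$, so $G-v$ is a path.

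(b) Suppose $G-v$ is not a path, so that $r(G-v)\le n-3$. Since $G_v$ has a clique of size 4, also $r(G_v)\le n-3$. By (F3),
$$r(G/v)\ge n-3=|G/v|-2.$$
Write $N(v)=\{u,v_1,v_2\}$. These three vertices are pairwise non-adjacent in $G$, so $u$ has degree 4 in $G/v$. By (a), $(G/v)-u$ is a path. The graph $G-u$ is obtained from it by subdividing the edge $v_1v_2$, so $G-u$ is a path. ∎

### Necessity

Let $G$ be connected with $n\geq2$ and $r(G)\ge n-2$, and suppose that $G$ is not an almost path. In particular, $G$ is not a path. By Lemma 4:

$(*)$ All degrees are at most 3. If two vertices of degree 3 are adjacent, then each lies in a triangle.

Call an induced path $R=(c_1,\dots,c_m)$ a *stem* if

- $c_1,\dots,c_{m-1}$ have no neighbours outside $R$, and
- the set $W=N(c_m)\setminus R$ is nonempty and $d(G-R,W)\le2$.

Since $d(G,\emptyset)\le2$, Lemma 1(a) provides a one-vertex stem. Choose a longest stem $R$ and put $H=G-R$. By Lemma 3, $|W|\le2$.

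**Case 1: $W=\{b\}$.** Apply Lemma 1(b) to $b$. Advance would make $(c_1,\dots,c_m,b)$ a longer stem, so Deletion holds. The graph $H-b$ is nonempty because $G$ is not a path. By Lemma 3, it is a path $Q$. The vertex $b$ has one or two neighbours on $Q$.

If it has one, then $G$ is a spider. If it has two consecutive ones, then $G$ is a triangular tripod.

Suppose it has two non-consecutive ones. Then $b$ has degree 3 and lies in no triangle. By $(*)$, these two neighbours have degree 2, so they are the ends of $Q$. Deleting one of them from $G$ leaves a path, a contradiction.

**Case 2: $W=\{a,b\}$.** Apply Lemma 1(b) to $b$. Deletion would make $H-b$ a path with end $a$, and then $G-b$ would be a path. So Advance holds. By Lemma 3 the new root set has at most two elements. Hence
$$b\text{ has exactly one neighbour in }H-\{a,b\}. \tag{4.1}$$

Choose a longest induced path $P=(a_1,\dots,a_k)$ in $H-b$, with $a_1=a$, such that

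- $a_1,\dots,a_{k-1}$ have no neighbours in $H$ outside $P\cup\{b\}$, and
- $d(H-\{a_1,\dots,a_{k-1}\},\{a_k,b\})\le2$.

The one-vertex path $(a)$ satisfies these conditions, so $P$ exists.

Apply Lemma 1(b) to $a_k$ in this last rooted graph. Under Advance, Lemma 3 shows that $a_k$ has exactly one neighbour in $H$ outside $P\cup\{b\}$. Appending it to $P$ would contradict maximality. So Deletion holds, and $H-P$ is a path $(b_1,\dots,b_l)$ with $b_1=b$.

Neither $G-a$ nor $G-b$ is a path, so $k,l\ge2$. By (4.1), $b$ is adjacent to none of $a_2,\dots,a_k$. The edges between $P$ and $H-P$ are therefore possibly $ab$, together with the edges from $a_k$ to a set $B\subseteq\{b_2,\dots,b_l\}$. By $(*)$, $|B|\le2$. There are four possibilities.

- If $B=\emptyset$, then $G$ is a tripod.
- If $B=\{b_j\}$, then $j\ge3$, since otherwise $G-b$ is a path. So $G$ is a bubble on the paths $R$, $P$, $(b_1,\dots,b_{j-1})$, $(b_j,\dots,b_l)$.
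- If $B=\{b_j,b_{j+1}\}$, then $G$ is a bubble on the paths $R$, $P$, $(b_1,\dots,b_j)$, $(b_{j+1},\dots,b_l)$.
- If $B=\{b_i,b_j\}$ with $j\ge i+2$, then $a_k$ and $b_i$ are adjacent vertices of degree 3, and $b_i$ lies in no triangle. This contradicts $(*)$.

### Sufficiency

An almost path contains an induced path on $n-1$ vertices, so $r(G)\ge n-2$.

For a tripod, let $T$ consist of the far ends of the three paths; for a one-vertex path, take that vertex. For a bubble, let $T$ consist of the first vertex of $R$ and the last vertex of $R'$. Obtain $I'$ from $I(G)$ by deleting all variables $x_v$ with $v\notin T$, as in (F2). The minimal generators of $I'$ correspond to the induced paths joining two vertices of $T$.

A tripod has exactly three such paths. A bubble has exactly two, namely $RPR'$ and $RQR'$. In both cases, any two generators have least common multiple $y_{V\setminus T}\prod_{t\in T}x_t$, which has degree $n$. So the syzygy module of $I'$ is nonzero and generated in degree $n$. Thus $\beta_{2,n}(S/I')\ne0$. By (F1) and (F2), $r(G)\ge\rho(I')\ge n-2$. ∎

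## 5. Proof of Theorem B

The equivalence (1)⇔(3) is [ERT, Theorem 3.5 and Proposition 3.7]. A homogeneous licci ideal $I$ is Cohen–Macaulay and satisfies
$$\operatorname{reg}S/I\ge(\operatorname{ht}I-1)(\operatorname{indeg}I-1)$$
by [HU, Corollary 5.13]. This gives (1)⇒(2).

Assume (2), and let $G_i$ be the components of $G$. Unmixedness gives $\operatorname{ht}J_G=\sum_i(|G_i|-1)$. We have $r(G_i)\le|G_i|-1$, with equality only for paths. So at most one component is not a path, and such a component has regularity $|G_i|-2$. Its cut sets are cut sets of $G$.

We may therefore assume that $G$ is connected and not a path, that $r(G)=n-2$, and that $c(U)=|U|+1$ for every cut set $U$. We go through the list in Theorem A.

*Spiders.* The centre is a cut set $U$ with $|U|=1$ and $c(U)=3$. So $G$ is not a spider.

*Bubbles.* Let $U$ consist of the first vertices of $P$ and $Q$. Then $G-U$ has two components, and each vertex of $U$ has a neighbour in both. So $U$ is a cut set with $c(U)=|U|=2$, and $G$ is not a bubble.

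*Almost paths.* Let $G-v=(q_1,\dots,q_{n-1})$. Suppose $v$ has neighbours $q_i$ and $q_k$ with $k\ge i+2$. Then $U=\{v,q_{i+1}\}$ is a cut set with $c(U)=2$, which is impossible. Since $G$ is neither a path nor a spider, $v$ has exactly two neighbours, and they are consecutive. Thus $G$ is a triangular tripod. ∎

## 6. Proof of Theorem D

We resolve each $S/J_{G_i}$ by determinantal rings and then combine the two resolutions. Lemma 6 below is a variant of Àlvarez Montaner's poset decomposition of local cohomology [AM]. The point here is to use one poset for all graphs on $V$.

### The poset

Let $\mathcal P$ be the set of pairs $p=(U,\pi)$, where $U\subseteq V$ and $\pi$ is a partition of $U$. Put $(U',\pi')\le(U,\pi)$ if $U'\subseteq U$ and any two elements of $U'$ in a common block of $\pi$ are in a common block of $\pi'$.

For a graph $F$ with $V(F)\subseteq V$, put
$$A_F=S/\big(J_F+(x_v,y_v:v\notin V(F))\big),$$
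$$D(F)=\{(U,\pi):U\subseteq V(F)\text{ and each edge of }F[U]\text{ lies in a block of }\pi\}.$$
The set $D(F)$ is a down-set of $\mathcal P$. Let $F\wedge F'$ be the graph on $V(F)\cap V(F')$ in which two vertices are adjacent if they are adjacent in $F$ or in $F'$. Then
$$D(F)\cap D(F')=D(F\wedge F'). \tag{6.1}$$

For $p\in\mathcal P$, let $F_p$ be the disjoint union of the complete graphs on the blocks of $p$, and put $A_p=A_{F_p}$. Then $D(F_p)=\{p':p'\le p\}$.

The ring $A_p$ is a tensor product of rings defined by the 2-minors of generic two-row matrices. It is a Cohen–Macaulay domain. Its regularity is the number $b(p)$ of blocks with at least two elements. For $p'<p$ there is a natural surjection $A_p\to A_{p'}$ with nonzero kernel, so $\dim A_{p'}<\dim A_p$.

A *diagram* $M$ is a family of $K$-vector spaces $M(p)$ with compatible maps $M(p)\to M(p')$ for $p'\le p$. Equivalently, it is a module over the incidence algebra of $\mathcal P$. For a down-set $D$, let $K_D$ be the diagram equal to $K$ on $D$, with identity maps, and to $0$ elsewhere. The indecomposable projective diagrams are the $K_{\le p}=K_{D(F_p)}$, and $\operatorname{Hom}_{\mathcal P}(K_{\le p},M)=M(p)$. The rings $A_p$ form a diagram $A$ of graded $S$-modules.

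**Lemma 5.** *The natural map $A_F\to\operatorname{Hom}_{\mathcal P}(K_{D(F)},A)$ is an isomorphism, and $\operatorname{Ext}^i_{\mathcal P}(K_{D(F)},A)=0$ for $i>0$.*

*Proof.* Use the multigrading $\deg x_v=\deg y_v=e_v$. Fix a degree $\alpha\in\mathbb N^V$ with support $U$. For $p=(U',\pi)$ with $U\subseteq U'$, put $p|U=(U,\pi|_U)\le p$. A monomial of degree $\alpha$ involves exactly the vertices of $U$. Hence, for $p=(U',\pi)$,
$$(A_p)_\alpha=0\ \text{ if }U\not\subseteq U',\qquad (A_p)_\alpha\xrightarrow{\ \sim\ }(A_{p|U})_\alpha\ \text{ if }U\subseteq U'. \tag{6.2}$$

Let $\Pi\subseteq\mathcal P$ consist of the pairs with first entry $U$. For every diagram $M$, restriction gives an isomorphism
$$\operatorname{Hom}_{\mathcal P}(M,A_\alpha)\cong\operatorname{Hom}_\Pi(M|_\Pi,A_\alpha|_\Pi). \tag{6.3}$$
Indeed, by (6.2) a morphism on $\Pi$ has a unique extension. At $p=(U',\pi)$ it is the composite
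$$M(p)\to M(p|U)\to(A_{p|U})_\alpha\cong(A_p)_\alpha$$
if $U\subseteq U'$, and zero otherwise.

The restriction of $K_{D(F)}$ to $\Pi$ is zero if $U\not\subseteq V(F)$. Otherwise it is the projective $\Pi$-diagram $K_{\le q}$, where $q$ is the partition of $U$ into the components of $F[U]$. This applies in particular to every $F_p$, so restriction preserves projectives. Restriction is also exact.

A projective resolution of $K_{D(F)}$ therefore restricts to a projective resolution of a projective diagram. By (6.3), the higher Ext groups vanish in degree $\alpha$.

It remains to identify Hom. If $U\not\subseteq V(F)$, both sides vanish in degree $\alpha$. Otherwise, (6.3) identifies the natural map with the surjection $(A_F)_\alpha\to(A_q)_\alpha$. Let $f$ be in its kernel. For $p\in D(F)$ we have $p|U\le q$ whenever $p|U$ is defined. So, by (6.2), $f$ maps to zero in $A_p$ for every $p\in D(F)$. By (F4), $f=0$. ∎

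### A resolution that computes the regularity

The incidence algebra of a finite poset has finite global dimension. So $K_{D(G)}$ has a finite minimal projective resolution $L_\bullet(G)$, with
$$L_i(G)=\bigoplus_pK_{\le p}^{\,m_{i,p}(G)}.$$
By minimality, every nonzero component $K_{\le p'}\to K_{\le p}$ of a differential has $p'<p$.

**Lemma 6.** *If $m_{i,p}(G)\ne0$, then $i+b(p)\le r(G)$.*

*Proof.* Put $C^\bullet=\operatorname{Hom}_{\mathcal P}(L_\bullet(G),A)$, so that $C^i=\bigoplus_pA_p^{m_{i,p}(G)}$. By Lemma 5, its only cohomology is $A_G$, in degree 0.

Each nonzero component of the differential maps a summand to one of smaller dimension. So the summands of dimension at most $k$ form a subcomplex $C_{\le k}$, and $C_{=k}=C_{\le k}/C_{\le k-1}$ has zero differential. Its hyper-Ext modules are
$$\operatorname{Ext}_S^j(C_{=k},S)=\bigoplus_i\ \bigoplus_{\dim A_p=k}\operatorname{Ext}_S^{j+i}(A_p,S)^{m_{i,p}(G)}.$$
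Each nonzero summand is a shifted canonical module of a $k$-dimensional Cohen–Macaulay domain. Hence every nonzero submodule of this sum has dimension $k$.

On the other hand, $\operatorname{Ext}_S^{j-1}(C_{\le k-1},S)$ has dimension less than $k$. So all connecting maps
$$\operatorname{Ext}_S^{j-1}(C_{\le k-1},S)\to\operatorname{Ext}_S^j(C_{=k},S)$$
vanish, and the long exact sequences break into short exact sequences. It follows that if $m_{i,p}(G)\ne0$, then $\operatorname{Ext}_S^{j+i}(A_p,S)$ is a graded subquotient of $\operatorname{Ext}_S^j(A_G,S)$ for every $j$.

Finally, $\operatorname{reg}M=\max\{-e-j:\operatorname{Ext}_S^j(M,S)_e\ne0\}$. This gives $r(G)\ge\operatorname{reg}A_p+i$. ∎

### End of the proof

Adding isolated vertices, assume that $G_1$ and $G_2$ have vertex set $V$. Form the pointwise tensor product $L_\bullet(G_1)\otimes_KL_\bullet(G_2)$. By the Künneth formula and (6.1), it is a finite resolution of
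$$K_{D(G_1)}\otimes K_{D(G_2)}=K_{D(G)}.$$
Its term in degree $s$ is a direct sum of diagrams
$$K_{\le p}\otimes K_{\le q}=K_{D(F_p\wedge F_q)},$$
where $m_{i,p}(G_1)\ne0$, $m_{j,q}(G_2)\ne0$ and $i+j=s$.

By Lemma 5, these diagrams and $K_{D(G)}$ are acyclic for $\operatorname{Hom}_{\mathcal P}(-,A)$. Applying this functor gives an exact sequence of graded $S$-modules
$$0\to S/J_G\to T^0\to T^1\to\cdots\to T^N\to0,$$
where $T^s$ is the direct sum of the corresponding rings $A_{F_p\wedge F_q}$.

The edges of $F_p\wedge F_q$ are covered by at most $b(p)+b(q)$ cliques. The bound $r\le\eta$ (from [RSK], or Theorem C(1)) and Lemma 6 give
$$\operatorname{reg}A_{F_p\wedge F_q}\le b(p)+b(q)\le r(G_1)+r(G_2)-s.$$
Breaking the exact sequence into short exact sequences, we conclude that
$$r(G)\le\max_s\,(\operatorname{reg}T^s+s)\le r(G_1)+r(G_2).\qquad∎$$

## References

[AIM] AIM Minimum Rank – Special Graphs Work Group, *Zero forcing sets and the minimum rank of graphs*, Linear Algebra Appl. 428 (2008).

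[AM] J. Àlvarez Montaner, *Local cohomology of binomial edge ideals and their generic initial ideals*, Collect. Math. 71 (2020).

[B+] F. Barioli et al., *Parameters related to tree-width, zero forcing, and maximum nullity of a graph*, J. Graph Theory 72 (2013).

[CDG1] A. Conca, E. De Negri, E. Gorla, *Cartwright–Sturmfels ideals associated to graphs and linear spaces*, J. Comb. Algebra 2 (2018); arXiv:1705.00575.

[CDG2] A. Conca, E. De Negri, E. Gorla, *Radical generic initial ideals*, Vietnam J. Math. 50 (2022); arXiv:2108.10115.

[CV] A. Conca, M. Varbaro, *Square-free Gröbner degenerations*, Invent. Math. 221 (2020).

[EEH] N. Erey, M. Ergen, T. Hibi, *Characterization of some graphs realizing regularity bounds for binomial edge ideals*, arXiv:2602.06524.

[ERT] V. Ene, G. Rinaldo, N. Terai, *Licci binomial edge ideals*, J. Combin. Theory Ser. A 175 (2020).

[HHHKR] J. Herzog, T. Hibi, F. Hreinsdóttir, T. Kahle, J. Rauh, *Binomial edge ideals and conditional independence statements*, Adv. Appl. Math. 45 (2010).

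[HU] C. Huneke, B. Ulrich, *The structure of linkage*, Ann. of Math. 126 (1987).

[JK] A. V. Jayanthan, A. Kumar, *(Generalized) binomial edge ideals and their regularity*, arXiv:2508.12607.

[KM] G. Kalai, R. Meshulam, *Intersections of Leray complexes and regularity of monomial ideals*, J. Combin. Theory Ser. A 113 (2006).

[KS] D. Kiani, S. Saeedi Madani, *The Castelnuovo–Mumford regularity of binomial edge ideals*, J. Combin. Theory Ser. A 139 (2016).

[L] A. LaClair, *A new conjecture and upper bound on the Castelnuovo–Mumford regularity of binomial edge ideals*, arXiv:2405.14833.

[MM] K. Matsuda, S. Murai, *Regularity bounds for binomial edge ideals*, J. Commut. Algebra 5 (2013).

[MMM] P. Mantero, M. Mastroeni, J. McCullough, *Quadratic and Koszul licci ideals*, arXiv:2611.01224.

[O] M. Ohtani, *Graphs and ideals generated by some 2-minors*, Comm. Algebra 39 (2011).

[RSK] M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, *A proof for a conjecture on the regularity of binomial edge ideals*, J. Combin. Theory Ser. A 180 (2021).

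[ZZ] Z. Zahid, S. Zafar, *On the Betti numbers of some classes of binomial edge ideals*, Electron. J. Combin. 20 (2013); arXiv:1310.3981.
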